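# Tame modules over quantum affine and quantum toroidal algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible modules with diagonalizable Cartan currents over shifted quantum affine algebras of every finite type and over shifted quantum toroidal algebras. No highest weight, integrability or finiteness assumption is made. Every such module is thin, and a signed Frenkel–Mukhin algorithm decides its existence and computes its q-character. For toroidal $\mathfrak{gl}_n$, $n\ge1$, the modules correspond to lozenge tilings of planar regions. Regions with holes disprove a conjecture of Freitas and Mukhin, and we prove a corrected version. We also list all irreducible tame finite-dimensional modules in types D and E.

## 1. Introduction

A module is *tame* if the Cartan currents are simultaneously diagonalizable. It is *thin* if, in addition, the joint eigenspaces are one-dimensional. To my knowledge, the best previous results are the following.

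- Nazarov and Tarasov [NT] classified the irreducible tame finite-dimensional modules in type A and showed that they are thin. Brito and Mukhin [BM] did the same in type B. They expected tame and thin to be equivalent in general.
- The Frenkel–Mukhin algorithm computes the q-character of a finite-dimensional irreducible module with a unique dominant monomial [FM, Theorem 5.9], but it fails in general [NN]. Mukhin and Young [MY] gave a sufficient criterion for thinness.
- Freitas and Mukhin [FrM] classified the irreducible thin *locally finite* modules over unshifted toroidal $\mathfrak{gl}_n$, $n\ge3$. They expect the algorithm to be correct for all thin modules. They conjecture that every irreducible thin totally prime module over a shifted algebra comes from a truncated chain configuration [FrM, Conjecture 7.3].

Many thin modules have been constructed from plane partitions and crystals [FJMM1, GLY, NW]. A partial classification for the related double Dyck path algebra is in [GGS].

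We prove three theorems, stated precisely in Section 2.

- **Theorem A** classifies all irreducible tame modules, uniformly in the type and the shift. It confirms the two expectations above.
- **Theorem B** makes the classification explicit for toroidal $\mathfrak{gl}_n$. It determines the totally prime modules and disproves the conjecture of [FrM].
- **Theorem C** extends the lists of [NT, BM] to types D and E.

In types $C_n$, $F_4$ and $G_2$, Theorem A gives a terminating test for tameness of a finite-dimensional module, but we do not give a closed-form list.

Some of the tools have precedents. The operators $E_x,F_x$ below are the tame case of Young's ℓ-root operators [Y]. The grading in Proposition 3 and the commutation arguments are modelled on homogeneous representations of KLR algebras [KR]. The obstruction in the counterexample is the monodromy of Thurston's height function [T].

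## 2. Results

### 2.1. The algebras

We consider two families of homogeneous polynomials $g_{ij}(z,w)$, indexed by a finite ordered set $I$.

**(a)** Let $(c_{ij})$ be a symmetrizable Cartan matrix with $c_{ij}c_{ji}\le3$ for $i\ne j$. This includes all finite types. Let $b_{ij}=d_ic_{ij}$ be its symmetrization, and let $q\in\mathbb C^\times$ not be a root of unity. Put $g_{ij}=z-q^{b_{ij}}w$ if $b_{ij}\neq0$.

**(b)** For toroidal $\mathfrak{gl}_n$, let $I=\mathbb Z/n$ and $(q_1,q_2,q_3)=(d/q,\,q^2,\,1/(dq))$, with $q_1,q_2$ multiplicatively independent.

- For $n\ge3$, put $g_{ii}=z-q_2w$, $g_{i,i+1}=z-q_1w$ and $g_{i+1,i}=d(z-q_3w)$.
- For $n=2$, put $g_{ii}=z-q_2w$ and $g_{01}=-g_{10}=(z-q_1w)(z-q_3w)$.
- For $n=1$, put $g_{00}=(z-q_1w)(z-q_2w)(z-q_3w)$.

In both families put $g_{ij}=-g_{ji}=1$ for the remaining pairs $i<j$.

For $\sigma\in\mathbb Z^I$, the algebra $\widetilde U_\sigma$ is generated by the coefficients of currents $E_i(z),F_i(z),K_i^\pm(z)$. The series $z^{-\sigma_i}K_i^+(z)$ and $K_i^-(z)$ are mutually commuting invertible power series in $z^{-1}$ and $z$ respectively. The other relations are
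$$
\begin{aligned}
g_{ij}(z,w)Z_i(z)E_j(w)+g_{ji}(w,z)E_j(w)Z_i(z)&=0\qquad(Z=K^\pm,E),\\
g_{ji}(w,z)Z_i(z)F_j(w)+g_{ij}(z,w)F_j(w)Z_i(z)&=0\qquad(Z=K^\pm,F),
\end{aligned}
$$
$$[E_i(z),F_j(w)]=\delta_{ij}\,\delta(z/w)\,\bigl(K_i^+(z)-K_i^-(z)\bigr).$$

The shifted algebra $U_\sigma$ is the quotient by the usual Serre relations [H, FJMM2]. The unshifted algebra is the quotient of $U_0$ by $K_i^+(\infty)K_i^-(0)=1$.

An *ℓ-weight* is a tuple $m=(m_i(z))_{i\in I}$ of rational functions that are regular and nonzero at $0$. Its degree is $(\deg m_i)_i$. We use only two facts about the Serre relations.

- **(S1)** Each is a linear combination, with Laurent polynomial coefficients, of the products in various orders of a fixed list $E_{i_1}(z_1),\dots,E_{i_k}(z_k)$, or of such a list of $F$'s.
- **(S2)** If $m$ has degree $0$ and $m_i(0)m_i(\infty)=1$ for all $i$, then the unshifted algebra has a nonzero module of highest ℓ-weight $m$. See [H], [Mi] and [FJMM2, §2].

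### 2.2. The signed algorithm

A *site* is an element of $X=I\times\mathbb C^\times$. Its first coordinate is its *colour*. For $x=(i,a)$ and $y=(j,b)$ put $g(x,y)=g_{ij}(a,b)$. Draw an arrow $x\to y$ if $g(x,y)=0$, and then call $x$ and $y$ *adjacent*. This quiver has no loops or 2-cycles. At each site the in-degree and out-degree are finite and equal.

Let $\operatorname{ord}_xm$ be the order of vanishing of $m_i$ at $a$. Define the ℓ-root $A_y$ by
$$(A_y^{-1})_i(z)=-g_{ij}(z,b)/g_{ji}(b,z).$$
Then
$$\operatorname{ord}_xA_y^{-1}=[x\to y]-[y\to x],\tag{1}$$
where a bracket is $1$ if the arrow exists and $0$ otherwise.

A *state* is an ℓ-weight $m$ with only simple poles, together with a sign at each pole. There is one *move* at each pole $x$.

- If $x$ has sign $+$, replace $m$ by $mA_x^{-1}$. This is an *F-move*.
- If $x$ has sign $-$, replace $m$ by $mA_x$. This is an *E-move*.

The pole $x$ changes sign. Other surviving poles keep their signs, and new poles receive the old sign of $x$. The move *fails* if it creates a double pole.

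A *path* is a finite sequence of moves. A state is *admissible* if no path starting from it fails. Its *class* is then the set of states reachable from it.

**Theorem A.** *Every irreducible tame $U_\sigma$-module is thin. The isomorphism classes of these modules are in bijection with the classes of admissible states of degree $\sigma$. The module attached to a class has an eigenbasis indexed by its states, and the action is given by (4) below. In particular, its q-character is the sum of the ℓ-weights of these states.*

For the unshifted algebra, take the classes of degree $0$ with $m_i(0)m_i(\infty)=1$.

**Corollary.** *The irreducible highest weight module $L(m)$ is tame if and only if $m$, with all signs $+$, is an admissible state. For finite-dimensional modules over an untwisted quantum affine algebra this test terminates. Each such tame module has a unique dominant monomial, so the original Frenkel–Mukhin algorithm computes its q-character.*

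### 2.3. Toroidal algebras

In case (b), define translations of $X$ by
$$(i,a)+e_1=(i+1,a/q_1),\qquad (i,a)+e_2=(i,a/q_2),\qquad (i,a)+e_3=(i-1,a/q_3).$$
Then $e_1+e_2+e_3=0$, and the arrows are $x\to x+e_k$. So $X$ is a disjoint union of triangular lattices, and every triangle is an oriented 3-cycle.

Let $\Omega\subset X$ be any subset. A *tiling* of $\Omega$ is a set $T$ of arrows, each with an endpoint in $\Omega$, such that every triangle with a vertex in $\Omega$ contains exactly one arrow of $T$. Gluing the two triangles along each arrow of $T$ gives a lozenge tiling of the union of the unit hexagons centred in $\Omega$.

Let $c_T(x)$ be the number of arrows of $T$ at $x$. Then $c_T(x)\le3$, with equality only for the three incoming or the three outgoing arrows. Let $\alpha_\Omega(x)$ be the largest number of pairwise non-adjacent neighbours of $x$ in $\Omega$. For $x\notin\Omega$ we have $c_T(x)\le\alpha_\Omega(x)$.

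A *tiling datum* is a triple $(\Omega,T,m)$, where $m$ is an ℓ-weight such that
$$
\operatorname{ord}_xm=2-c_T(x)\quad(x\in\Omega),\qquad
\operatorname{ord}_xm\ge\alpha_\Omega(x)-c_T(x)\quad(x\notin\Omega).\tag{2}
$$

If $x\in\Omega$ and $c_T(x)=3$, the *flip* at $x$ replaces these three arrows by the other three at $x$. It multiplies $m$ by $A_x^{-1}$ if they were incoming, and by $A_x$ if they were outgoing.

A datum is *reduced* if every site of $\Omega$ occurs in some sequence of flips. It is *minimal* if all the inequalities in (2) are equalities. Following [FrM], a module is *totally prime* if, in every factorization $W_1\otimes W_2$ for the Drinfeld coproduct, one factor is one-dimensional with constant ℓ-weight.

**Theorem B.** *Consider shifted toroidal $\mathfrak{gl}_n$, $n\ge1$.*

1. *Every tiling datum defines an irreducible thin module, with a basis indexed by the tilings reachable by flips. This gives a bijection between reduced data up to flips and isomorphism classes of irreducible tame modules.*
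2. *Such a module of dimension greater than one is totally prime if and only if its reduced datum is minimal and $\Omega$ is connected. Every irreducible tame module is a tensor product of finitely many of these and a one-dimensional module.*
3. *There is a 52-dimensional irreducible thin totally prime module that does not come from a truncated chain configuration. Hence [FrM, Conjecture 7.3] is false for every $n\ge3$.*

### 2.4. Types D and E

Number $D_n$ as usual, with spin nodes $n-1$ and $n$. Let $E_6$ be the chain $1,\dots,5$ with node 6 attached to node 3. Let $E_7$ be the chain $1,\dots,6$ with node 7 attached to node 4. Write $\rho(i,j)$ for the distance in the diagram.

Let $Y_{i,k}$ have $i$-th component $q(z-q^{k-1})/(z-q^{k+1})$ and all other components $1$. Moves in different connected components of $X$ do not interact. By the Corollary, after a spectral shift it therefore suffices to treat
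$$m=Y_{i_1,k_1}\cdots Y_{i_r,k_r},\qquad k_1\le\dots\le k_r,\qquad k_{t+1}-k_t\equiv\rho(i_t,i_{t+1})\pmod2 .$$

**Theorem C.** *The module $L(m)$ is tame if and only if every node $i_t$ is minuscule and every gap $\gamma=k_{t+1}-k_t$ is allowed by the following table.*

| Type | Nodes $i_t,i_{t+1}$ | Allowed gaps |
|---|---|---|
| $D_n$ | both equal to 1 | $\gamma=2$ or $\gamma\ge2n-2$ |
| $D_n$ | 1 and a spin node | $\gamma\ge n$ |
| $D_n$ | equal spin nodes | $\gamma\in\{2,6,10,\dots\}$ or $\gamma\ge2n-2$ |
| $D_n$ | different spin nodes | $\gamma\in\{4,8,12,\dots\}$ or $\gamma\ge2n-2$ |
| $E_6$ | equal, in $\{1,5\}$ | $\gamma=2$ or $\gamma\ge8$ |
| $E_6$ | 1 and 5 | $\gamma=6$ or $\gamma\ge12$ |
| $E_7$ | both equal to 1 | $\gamma\in\{2,10\}$ or $\gamma\ge18$ |

*Its q-character is then the sum over the order ideals of the poset in §5.3. In type $E_8$, only the trivial module is tame.*

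## 3. Proof of Theorem A

### 3.1. Local relations

**Lemma 1.** *The functions $x\mapsto\operatorname{ord}_xA_y$, for $y\in X$, are linearly independent. For an ℓ-weight $m$ and a finite set $S\subset X$, only finitely many products $m\prod_{y\in S}A_y^{-\nu_y}$, $\nu\in\mathbb Z^S$, have no multiple pole.*

*Proof.* In case (a), independence follows from $\det(t^{b_{ij}}-t^{-b_{ij}})\ne0$. Indeed, $|b_{ij}|\le\max(d_i,d_j)<d_i+d_j$ for $i\ne j$, so the diagonal term has strictly the largest degree. In case (b), it follows because $\sum_k(t^{e_k}-t^{-e_k})$ is a nonzero element of the domain $\mathbb Z[\mathbb Z^2]$.

Multiplication by the $A_y^{\pm1}$, $y\in S$, changes orders only on a fixed finite set of sites, and it preserves their sum. If all orders are at least $-1$, there are finitely many possibilities. Each determines $\nu$. ∎

If $x=(i,a)$ and $m$ has simple poles, put $r_x(m)=\operatorname{Res}_{z=a}m_i(z)\,dz/z$. For non-adjacent or equal sites put $\kappa_{xy}=-g(x,y)/g(y,x)$. Then
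$$\kappa_{xy}\kappa_{yx}=1,\qquad\kappa_{xx}=-1,\qquad r_x(mA_y^{-1})=\kappa_{xy}\,r_x(m).$$

**Lemma 2.** *In a tame $\widetilde U_\sigma$-module $V$, the joint eigenvalues are expansions of ℓ-weights of degree $\sigma$ with only simple poles. We have*
$$E_i(z)=\sum_a\delta(a/z)E_{(i,a)},\qquad F_i(z)=\sum_a\delta(a/z)F_{(i,a)},$$
*where the sums are finite on each vector, $E_xV_m\subset V_{mA_x}$ and $F_xV_m\subset V_{mA_x^{-1}}$. Moreover,*
$$
\begin{gathered}
[E_x,F_y]=\delta_{xy}\,r_x(m)\ \text{ on }V_m,\qquad E_x^2=F_x^2=0,\\
E_xE_y=F_yF_x=0\quad\text{if }y\to x,\\
F_xF_y=\kappa_{xy}F_yF_x,\quad E_xE_y=\kappa_{xy}^{-1}E_yE_x\quad\text{if $x,y$ are non-adjacent}.
\end{gathered}\tag{3}
$$
*Conversely, any such data define a tame $\widetilde U_\sigma$-module.*

*Proof.* At first regard the eigenvalues as formal series. Let $f(w)\ne0$ be a matrix coefficient of $F_j(w)$ from $V_m$ to $V_\mu$. By the $K$–$F$ relation, $f$ is annihilated by every $z$-coefficient of
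$$\mu_i^\pm(z)/m_i^\pm(z)-(A_{(j,w)}^{-1})_i(z).$$
These coefficients have the form $\beta-\beta'w^k$, and some have $\beta'\neq0$ and $k\ne0$. So the annihilator of $f$ in $\mathbb C[w^{\pm1}]$ is generated by a polynomial with simple roots. Each root $b$ satisfies $\mu=mA_{(j,b)}^{-1}$, so there is only one root. Thus $f$ is a multiple of $\delta(b/w)$.

The sums are finite because the zero mode of $F_j(w)$ sends a vector into finitely many eigenspaces. The same argument applies to $E_j(w)$.

The $E$–$F$ relation now shows that $m_i^+-m_i^-$ is a finite combination of delta functions $\delta(a/z)$. After multiplication by $\prod(z-a)$, the two series agree and hence equal a polynomial. So they expand a rational function with simple poles, and $m_i^+-m_i^-=\sum_ar_{(i,a)}(m)\delta(a/z)$. Comparing coefficients of delta functions makes the remaining relations equivalent to (3). ∎

The next proposition is the key step.

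**Proposition 3.** *If $V$ is irreducible and tame, and $x$ is not a pole of $m$, then $E_xV_m=F_xV_m=0$.*

*Proof.* A word in the operators $E_y,F_y$, applied to $V_m$, passes through a definite sequence of ℓ-weights. Give a letter at the site $y$, applied at the ℓ-weight $\mu$, the degree $1+\operatorname{ord}_y\mu$. The degree of a word is the sum of the degrees of its letters. By Lemma 2, every letter of a word that is nonzero on $V_m$ has degree at least $0$.

The relation $E_yF_{y'}=F_{y'}E_y+\delta_{yy'}r_y$ is homogeneous. The two products have the same degree because (1) gives $\operatorname{ord}_yA_{y'}^{-1}=\operatorname{ord}_{y'}A_y$. The last term is nonzero only when both letters have degree $0$.

So a word with sites in a finite set $S$ acts on $V_m$ as a combination of words of the same degree, with sites in $S$, in which all the $E$'s act first. By Lemma 1, only finitely many words of this last kind are nonzero on $V_m$. Hence all words with sites in $S$ and sufficiently large degree vanish on $V_m$.

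Suppose that $v\in V_m$ and $F_xv\ne0$. By irreducibility, $v=uF_xv$ for some combination $u$ of words. We may discard the words in $uF_x$ that vanish on $V_m$ or do not return to $V_m$. The remaining words have positive degree, because $\operatorname{ord}_xm\ge0$, and they involve finitely many sites. So $uF_x$ is nilpotent on $V_m$. This contradicts $uF_xv=v$. The proof for $E_x$ is the same. ∎

### 3.2. Admissible classes

An *F-path* is a path of F-moves. A site is *active* for a class if it is a pole of some state in the class.

**Lemma 4.** *The following hold in an admissible class.*

1. *If $x\to y$ are both poles, then $x$ has sign $-$ and $y$ has sign $+$.*
2. *Successive moves at the same site cancel. Successive moves at distinct non-adjacent sites commute.*
3. *If a move at $x$ is followed immediately by a move at an adjacent site $y$, then either both are F-moves and $x\to y$, or both are E-moves and $y\to x$.*
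4. *If $x$ has sign $+$ in $s$, then an F-path from $s$ that avoids $x$ also avoids its neighbours. Two F-paths from $s$ with the same multiset of sites differ by commutations.*
5. *A path returning to its initial ℓ-weight reduces to the empty path by commutations and cancellations. So distinct states of the class have distinct ℓ-weights.*
6. *Finitely many F-paths can be extended at both ends to F-paths with common endpoints. Any F-path can be extended to contain a move at a given active site.*

*Proof.* (1) Otherwise, by formula (1), the F-move at $x$ or the E-move at $y$ would fail.

(2) A move does not affect non-adjacent sites. In each assertion the final ℓ-weights agree. So do the signs at the moved sites and at the poles not adjacent to them. The moved sites remain poles, so the signs of adjacent poles are determined by part (1).

(3) Apply part (1) to the intermediate state.

(4) By part (1), the first move of the path is not adjacent to $x$. So $x$ keeps its sign, and the argument repeats. For the second assertion, let $x$ be the first site of one path. Commute the first move at $x$ in the other path to the front, and use induction.

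(5) By parts (2) and (3), any path can be changed into one with all its E-moves first. If the path returns to its ℓ-weight, then the reversed E-part and the F-part have the same multiset of sites, by Lemma 1. Now apply part (4).

(6) The rearrangement just used shows that any two states can be reached by F-paths from a common state. Symmetrically, they have F-paths to a common state. Induction gives the first assertion. For the second, apply the first to the given path and an F-move at the given site. F-paths with common endpoints have the same multiset of sites. ∎

### 3.3. From modules to classes

Let $V$ be irreducible and tame, with $V_m\ne0$. Call a nonzero $v\in V_m$ *signed* if, for each pole $x$, either $E_xv=0$ (sign $+$) or $F_xv=0$ (sign $-$). Both cannot hold, since $r_x(m)\neq0$. So a signed vector determines a state.

*Signed vectors exist.* For a pole $x$ put $N_x=E_xF_x$ on $V_m$. Then
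$$N_x(N_x-r_x)=E_xF_xF_xE_x=0,$$
so $N_x$ is diagonalizable. For $x\ne y$ we have $N_xN_y=E_xE_yF_xF_y$. By (3), this equals $N_yN_x$ if $x,y$ are non-adjacent, and both products vanish if they are adjacent.

Let $v$ be a common eigenvector. If $N_xv=r_xv$, then $v$ is in the image of $E_x$, so $E_xv=0$. If $N_xv=0$, then $v=-r_x^{-1}F_xE_xv$, so $F_xv=0$.

*The operators perform the moves.* Let $v$ be signed, with sign $+$ at $x$. Then $F_xv\ne0$, so the move does not fail, by Lemma 2. Also $F_x(F_xv)=0$. Let $y\ne x$ be a pole of $mA_x^{-1}$.

- If $y$ is new or had sign $+$, then $E_yF_xv=F_xE_yv=0$. For new poles this uses Proposition 3.
- If $y$ had sign $-$, then its order is unchanged, so it is not adjacent to $x$. Thus $F_yF_xv=\kappa_{yx}F_xF_yv=0$.

So $F_xv$ is signed, and its state is the result of the move. E-moves are symmetric. Hence the state of $v$ is admissible.

By Proposition 3, the images of $v$ along all paths span a submodule, which must be $V$. A commutation or cancellation multiplies such an image by a nonzero scalar that depends only on the states involved. By Lemma 4(5), two paths ending at the same ℓ-weight therefore give proportional vectors, with a ratio independent of $V$.

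Thus $V$ is thin, and its class determines all its structure constants. The class can also be read off from $V$, so different classes give non-isomorphic modules.

### 3.4. From classes to modules

Take an admissible class. Fix one of its ℓ-weights $m$, and write the ℓ-weight of a state $s$ as $m\prod_yA_y^{-\nu_y(s)}$. Choose a total order on $X$, and put
$$f_x(s)=\prod_{y<x,\ y\text{ not adjacent to }x}\kappa_{xy}^{\nu_y(s)}.$$

Let $V$ have the states as a basis, with $K^\pm$ acting by their ℓ-weights. If $x$ has sign $+$ in $s$, write $xs$ for the result of the move and set
$$F_x\,s=f_x(s)\;xs,\qquad E_x\,(xs)=\frac{r_x(s)}{f_x(s)}\;s.\tag{4}$$
All other matrix entries are zero.

We check (3). For $x=y$, use $r_x(xs)=-r_x(s)$. For adjacent sites, all the products occurring in (3) vanish by Lemma 4(3). For distinct non-adjacent sites, nonzero products occur only in a square $s,xs,ys,xys$. There we have
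$$f_x(ys)f_y(s)=\kappa_{xy}f_y(xs)f_x(s),\qquad r_x(ys)=\kappa_{xy}r_x(s),\qquad r_y(xs)=\kappa_{xy}^{-1}r_y(s).$$
The first identity is the $F$–$F$ relation. Substituting all three in (4) gives the $E$–$F$ and $E$–$E$ relations.

So $V$ is a $\widetilde U_\sigma$-module. It is thin by Lemma 4(5). It is irreducible because all the coefficients in (4) are nonzero.

*The Serre relations hold automatically.* The idea is to cut out a finite-dimensional highest weight piece. Fix a state $s$ and a Serre relation of length $k$. Let $S$ be the finite set of sites in paths of length at most $k$ from $s$. Let $W$ be the span of the states reachable from $s$ by moves in $S$. It is finite-dimensional by Lemma 1.

Choose a polynomial ℓ-weight $P$ with no zeros in $S$ that vanishes at every pole outside $S$ of these states. Take its degree large enough that $\sigma'=\sigma+\deg P\ge0$. Define a new action on $W$:

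- multiply all ℓ-weights by $P$;
- for $x=(i,a)\in S$, keep $F_x$ and replace $E_x$ by $P_i(a)E_x$;
- for $x\notin S$, put $E_x=F_x=0$.

Relations (3) still hold. So $W$ is an irreducible $\widetilde U_{\sigma'}$-module, graded by $\sum_x\nu_x$. A state of least degree is a highest weight vector, say of ℓ-weight $\mu$. Hence $W$ is the quotient of the Verma module $M(\mu)$ of $\widetilde U_{\sigma'}$ by its unique maximal graded submodule.

Choose a polynomial ℓ-weight $Q$ of degree $\sigma'$, scaled so that (S2) applies to $\mu/Q$. In the module given by (S2), multiply $E_i(z)$ and $K_i^\pm(z)$ by $Q_i(z)$. By (S1), the result is a $U_{\sigma'}$-module with a nonzero highest weight vector of ℓ-weight $\mu$.

So the Serre relations generate a proper graded submodule of $M(\mu)$, and they vanish on $W$. The chosen relation, applied to $s$, involves only sites in $S$, where $P\ne0$. It therefore also annihilates $s$ in $V$. This proves Theorem A. ∎

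### 3.5. Proof of the Corollary

A highest weight vector is a signed vector with all signs $+$. This gives the first assertion. If $L(m)$ is finite-dimensional, then either the class is finite or some finite path fails, so the test terminates.

Let $L(m)$ be finite-dimensional and tame. The states reachable from a given state by moves of colour $i$ span an irreducible thin $U_{q^{d_i}}(\widehat{\mathfrak{sl}}_2)$-module. Such a module has a unique dominant monomial [BM, Lemma 3.5]. So a vector with dominant ℓ-weight is killed by every $E_i(z)$, and it is the highest weight vector. Now [FM, Theorem 5.9] applies. ∎

## 4. Proof of Theorem B

### 4.1. From tilings to modules

By (1), a flip preserves $\operatorname{ord}_xm+c_T(x)$ at every site. So it preserves (2).

By (2), all poles of $m$ are simple, and they are exactly the sites where a flip is possible. Give a pole the sign $+$ if its three arrows are incoming, and $-$ otherwise.

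After a flip at a $+$ pole $x$, that pole has sign $-$. A new pole $y$ has $x\to y$ in the tiling, so its sign is $+$. Other surviving poles are not adjacent to $x$ and are unaffected. Flips at $-$ poles are symmetric. Thus flips are moves, the state is admissible, and Theorem A gives the module.

By Lemma 1, the tiling determines the ℓ-weight within the class. Conversely, the ℓ-weight determines the tiling, because the indicator of $x\to y$ in $T$ differs from $\nu_x-\nu_y$ by a constant.

### 4.2. From modules to tilings

Fix an admissible class, and let $\Omega$ be its set of active sites.

Order the moves of an F-path by the transitive closure $\prec$ of the relation "earlier, and at an equal or adjacent site". By Lemma 4(2), every linear extension of $\prec$ is an F-path with the same endpoints. In particular, every interval of $\prec$ can be made consecutive, and so is itself an F-path. By Lemma 4(3), each covering relation changes the site by a *step* $e_1$, $e_2$ or $e_3$.

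Call an F-path *cyclic* if, for each triangle $x\to y\to z\to x$, its moves in that triangle form a consecutive part of the sequence $\dots xyzxyz\dots$.

**Lemma 5.** *Every F-path is cyclic. If $p\prec p'$, then every permutation of the steps of a longest chain from $p$ to $p'$ is realized by another such chain.*

*Proof.* We start with two observations.

*No F-path has the form $x,y,z$ with $x\to y\to z\to x$.* After these three moves, the order at $x$ would be successively $-1,0,-1$. So $x$ would be a new pole, with sign $+$, and the path would continue to give $y,z,x$. Repeating gives an infinite F-path on three sites, contrary to Lemma 1.

*Exchange.* Suppose that three consecutive moves of a longest chain have sites $v,\ v+e_a,\ v+e_a+e_b$ with $a\ne b$. Suppose also that the interval between the outer two is cyclic. Then that interval contains a move at $v+e_b$. Substituting it for the middle move exchanges the two steps.

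The exchange observation shows that the first assertion implies the second.

Now take a shortest non-cyclic F-path. Its first site $x$ and last site $x'$ lie in a triangle $\Delta$, no other move lies in $\Delta$, and there is no arrow $x\to x'$. The path equals the interval between its first and last moves.

Let $x+e_a$ be the successor of $x$ in $\Delta$. Either $x'=x$, or $x'=x+e_a+e_b$ with $b\ne a$. So the numbers of steps $e_a,e_b,e_c$ in a longest chain are $(k,k,k)$ with $k\ge1$, or $(k+1,k+1,k)$ with $k\geq 0$.

If the chain has at least three steps, then the intervals needed for exchanges are proper, and hence cyclic. We can therefore make $e_a$ the first step. This produces an intermediate move in $\Delta$, a contradiction.

Otherwise the chain has two steps. Every intermediate move is then at $x+e_a$ or $x+e_b$, and each site occurs at most once. The first site lies in $\Delta$. So the path is $x,\ x+e_b,\ x'$, which contradicts the first observation. ∎

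Let $s$ be a state, and let $x\to y$ be an arrow with an endpoint in $\Omega$. Choose an F-path through $s$ that contains a move at $x$ or $y$. Put the arrow in $T(s)$ if the last such move before $s$ is at $x$, or the first such move after $s$ is at $y$.

By Lemma 5, moves at $x$ and $y$ alternate. So extending the path does not change this condition. By Lemma 4(6) and 4(4), the condition does not depend on the path at all.

In a triangle meeting $\Omega$, the state $s$ cuts the sequence $\dots xyzxyz\dots$ at one arrow. That arrow is the only one of the triangle in $T(s)$. Thus $T(s)$ is a tiling.

By construction, a move at $x$ is the flip at $x$. Hence $\operatorname{ord}_x+c_{T(s)}(x)$ is constant on the class. For $x\in\Omega$, evaluating at a state where $x$ is a pole shows that the constant is $2$. For $x\notin\Omega$ we always have $\operatorname{ord}_x\ge0$. So (2) follows from the next lemma.

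**Lemma 6.** *If $x\notin\Omega$, then $\max_sc_{T(s)}(x)=\alpha_\Omega(x)$.*

*Proof.* Let $N\subset\Omega$ be a set of pairwise non-adjacent neighbours of $x$. We find a state whose tiling contains all the arrows between $x$ and $N$. Take an F-path containing a move at each site of $N$.

If all these arrows leave $x$, use the initial state of the path. If they all enter $x$, use its final state.

The only other possibility is $N=\{x+e_a,\,x-e_a\}$. Let $p$ and $p'$ be moves at these two sites respectively. Suppose $p\prec p'$. The steps of a longest chain sum to $-2e_a$, so they include both $e_b$ and $e_c$. By Lemma 5 we may put these two first. This gives a move at $x$, which is impossible. So we can reorder the path to place $p'$ before $p$. Any state between them has both arrows. ∎

We have obtained a reduced datum for the class. It is unique up to flips. Indeed, $\Omega$ must be the active set. The arrows at $x\in\Omega$ are prescribed at a state where $x$ is a pole, and flips then determine them at every state. This proves part 1.

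### 4.3. Totally prime modules

Let $(\Omega,T,m)$ be reduced, with module $V$. Each triangle meets at most one connected component $\Omega_p$ of $\Omega$. So $T$ splits into tilings $T_p$, whose flips are independent. Each component contains a pole of $m$, since otherwise it could never be flipped. Hence there are finitely many components.

Outside $\Omega$ we have $\alpha_\Omega=\sum_p\alpha_{\Omega_p}$. Therefore $m=P\prod_pm_p$, where each $(\Omega_p,T_p,m_p)$ is minimal and $P$ is a polynomial ℓ-weight with no zeros in $\Omega$.

The ℓ-weights of each factor are regular and nonzero at the active sites of the others. So the Drinfeld tensor product of the corresponding modules is defined, thin and irreducible. It contains a signed vector with the given state, and so it is isomorphic to $V$. This proves the factorization and the "only if" assertion of part 2.

Conversely, let the datum be minimal with $\Omega$ connected, and suppose that $V\cong W_1\otimes W_2$. Both factors are irreducible.

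They are also tame. An eigenvector $v$ of ℓ-weight $\mu$ satisfies
$$(K_i^\pm(z)\otimes1)\,v=\mu_i^\pm(z)\,(1\otimes K_i^\pm(z)^{-1})\,v.$$
So the left tensor components of $v$ span a finite-dimensional invariant subspace, which contains an eigenvector $w$. The invariant subspace $w\otimes W_2$ of $V$ shows that $W_2$ is tame. The same argument applies to $W_1$.

The exponent vectors $\nu$ of $V$ are the sums of those of $W_1$ and $W_2$. So $\Omega$ is the union of their active sets $\Omega'$ and $\Omega''$. A site in both would produce an ℓ-weight of multiplicity two. Adjacent sites $x\in\Omega'$ and $y\in\Omega''$ would make $\nu_x-\nu_y$ take three values, contrary to §4.1.

By connectedness one active set is empty, say $\Omega''$. Then $W_2$ is one-dimensional, with a polynomial ℓ-weight $P$. By minimality and Lemma 6, the least value of $\operatorname{ord}_x$ on $V$ is $-1$ for $x\in\Omega$ and $0$ otherwise. On $W_1$ it is $-1$ for $x\in\Omega$ and at least $0$ otherwise. So $P$ has no zeros, and it is constant. This proves part 2.

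### 4.4. The counterexample

Let $\Omega$ consist of the nine vertices of the closed lattice walk with steps
$$e_1,\ e_1,\ -e_3,\ e_2,\ e_2,\ -e_1,\ e_3,\ e_3,\ -e_2 .$$
This is the boundary of a convex hexagon with sides $2,1,2,1,2,1$. The only arrows within $\Omega$ are
$$v_0\to v_1\to v_2\leftarrow v_3\to v_4\to v_5\leftarrow v_6\to v_7\to v_8\leftarrow v_0 .$$
Regard them as the covering relations of a poset, with $v_0,v_3,v_6$ minimal.

For an order ideal $J$, let $T_J$ consist of the arrows $x\to y$ meeting $\Omega$ such that $x\notin\Omega\setminus J$ and $y\notin J$. Checking triangles with one or two vertices in $\Omega$ shows that $T_J$ is a tiling. Its flips add an element to $J$ or remove one.

Choose $m$ so that $(\Omega,T_\varnothing,m)$ is minimal. By part 2, the resulting module is totally prime. Counting ideals by how many of $v_0,v_3,v_6$ they contain, its dimension is $1+6+18+27=52$.

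Suppose that it comes from a truncated chain configuration, up to a spectral shift. By the construction in [FrM, §7.4], its eigenbasis is then indexed by down-closed subsets of $\mathbb Z^3$. The operator $F_x$ adds a cube lying over $x$, for the projection that sends the unit vectors $u_1,u_2,u_3$ to $e_1,e_2,e_3$.

The cubes over a site form a chain, and each $\nu_x$, $x\in\Omega$, takes only two values. So $F_x$ always adds the same cube $C_x$.

For an arrow $x\to y=x+e_a$ in $\Omega$, there is an ideal to which $x$ and then $y$ can be added. The cubes $C_x$ and $C_y$ differ by $u_a$ plus a multiple of $(1,1,1)$, so they are comparable. They are added consecutively, so $C_y=C_x+u_a$.

Summing around the cycle gives $u_1+u_2+u_3=0$ in $\mathbb Z^3$, a contradiction. This proves part 3. ∎

## 5. Proof of Theorem C

### 5.1. Preliminaries

Write $(j,l)$ for the site $(j,q^l)$, and call $l$ its *level*. Write $j\sim j'$ for neighbouring nodes. The arrows are $(j,l)\to(j,l-2)$ and $(j,l)\to(j',l+1)$ for $j'\sim j$. The factor $Y_{j,k}$ has a zero at $(j,k-1)$ and a pole at $(j,k+1)$, and
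$$A_{(j,l)}=Y_{j,l-1}Y_{j,l+1}\prod_{j'\sim j}Y_{j',l}^{-1}.$$

Let $h$ be the Coxeter number, and let $j\mapsto j^*$ be the involution induced by $-w_0$. For a node $i$, define
$$\varphi_j(0)=0,\qquad\varphi_j(1)=\delta_{ij},\qquad\varphi_j(l+1)+\varphi_j(l-1)=\sum_{j'\sim j}\varphi_{j'}(l).\tag{5}$$
This is the knitting recursion for the $\alpha_i$-coefficients of the positive roots [HL, Fu]. It is standard that $\varphi_j(l)\ge0$ and $\varphi_j(h-l)=\varphi_{j^*}(l)$ for $0\le l\le h$. All these numbers are at most $1$ exactly when $i$ is minuscule.

Put $H(i)=\{(j,l):0<l<h,\ \varphi_j(l)>0\}$. For minuscule $i$, up to diagram automorphisms, (5) gives the following levels.

- **$D_n$, $i=1$.** Colour $j\le n-2$ has levels $j$ and $2n-2-j$. Each spin colour has level $n-1$.
- **$D_n$, $i=n$.** Colour $j\le n-2$ has levels $n-j,\,n-j+2,\dots,n+j-2$. The levels $1,3,\dots,2n-3$ have colours $n,\,n-1,\,n,\dots$ alternately.
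- **$E_6$, $i=1$.** Colours $1,\dots,6$ have levels $\{1,7\}$, $\{2,6,8\}$, $\{3,5,7,9\}$, $\{4,6,10\}$, $\{5,11\}$, $\{4,8\}$.
- **$E_7$, $i=1$.** Colours $1,\dots,7$ have levels $\{1,9,17\}$, $\{2,8,10,16\}$, $\{3,7,9,11,15\}$, $\{4,6,8,10,12,14\}$, $\{5,7,11,13\}$, $\{6,12\}$, $\{5,9,13\}$.

With covering relations $(j,l)<(j',l+1)$ for $j'\sim j$, these are the minuscule posets [P]. In each of them, elements of equal or neighbouring colours are comparable.

Let $H_t$ be $H(i_t)$ with its levels raised by $k_t$. For minuscule $i_t$, the lowest and highest levels of colour $j$ in $H_t$ are
$$\operatorname{lo}_t(j)=k_t+1+\rho(i_t,j),\qquad\operatorname{hi}_t(j)=k_t+h-1-\rho(i_t^*,j).$$
By the lists above, the table in Theorem C says exactly that
$$(i_{t+1},\,k_{t+1}-1)\in H_t\qquad\text{or}\qquad\gamma\ge h-\rho(i_t^*,i_{t+1}).\tag{6}$$

### 5.2. Necessity

**Lemma 7.** *Let an admissible state have ℓ-weight $Y_{i_t,k_t}\,b$, where $b$ is a product of factors with no zeros in $H_t$. Suppose that $(i_t,k_t+1)$ does not have sign $-$. Then $i_t$ is minuscule, and no factor of $b$ has a pole in $H_t$. Moreover, the sites of $H_t$, taken by increasing level, form an F-path ending at $Y_{i_t^*,k_t+h}^{-1}\,b$.*

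We call this path the *sweep* of $H_t$.

*Proof.* Take $k_t=0$, and suppose that the moves at levels up to $L$ have been made. By (5), the ℓ-weight is then
$$b\prod_jY_{j,L}^{\varphi_j(L+1)}\,Y_{j,L+1}^{-\varphi_j(L)}.$$
At a site $x=(j,L+1)\in H_t$, its order is $\operatorname{ord}_xb-\varphi_j(L+1)$. This is at least $-1$. So $\varphi_j(L+1)=1$, and no factor of $b$ has a pole at $x$.

The pole $x$ has sign $+$. For $L=0$ this is the hypothesis. For $L>0$, the site initially had order $0$, so the pole was created by an F-move. Sites of the same level are non-adjacent, so all the moves at level $L+1$ can be made. Taking $L=h-1$ gives the final ℓ-weight. ∎

Let $L(m)$ be tame. Starting from $m$ with all signs $+$, sweep $H_r,H_{r-1},\dots,H_1$ in turn.

Lemma 7 applies at each stage. The other factors have their zeros at levels $k_{t'}-1$ for $t'<t$ and $k_{t'}+h+1$ for $t'>t$, which lie outside $H_t$. The site $(i_t,k_t+1)$ was a pole of a factor of $b$ during all earlier sweeps. So no move has been made there, and it cannot have sign $-$. Hence every $i_t$ is minuscule.

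Suppose that the first alternative in (6) fails. Consider the state just before the sweep of $H_{t+1}$. By Lemma 7, the sweep of $H_t$ is also possible from this state.

The first site of $H_t$ is not in $H_{t+1}$. By Lemma 4(4), it is not adjacent to $H_{t+1}$ either. We may therefore make that move, and the sweep of $H_{t+1}$ remains possible. Every later site of $H_t$ is adjacent to an earlier one, so the argument repeats. It gives $H_t\cap H_{t+1}=\varnothing$.

So the even integer $D(j)=\operatorname{hi}_t(j)-\operatorname{lo}_{t+1}(j)$ is never zero. It changes by at most $2$ between neighbouring nodes, and hence has constant sign.

At the trivalent node, the levels of $H_t$ and of $H_{t+1}$ are arithmetic progressions with difference $2$. Their centres are $k_t+h/2\le k_{t+1}+h/2$. They are disjoint, so $D<0$ there. Thus $D(i_t^*)\le-2$, which is the second alternative in (6).

### 5.3. Sufficiency

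Assume the conditions of Theorem C. We first record three properties.

- **(P1)** $\operatorname{lo}_{t+1}(j)\ge\operatorname{lo}_t(j)+2$ for every $j$.
- **(P2)** If $(j,l)\in H_t$ and $l+2\ge\operatorname{lo}_{t+1}(j)$, then $(j,l+2)\in H_{t+1}$.
- **(P3)** If $(j,l+2)\in H_{t+1}$ and $l\le\operatorname{hi}_t(j)$, then $(j,l)\in H_t$.

The table gives $\gamma\ge2+\rho(i_t,i_{t+1})$, which implies (P1).

Under the second alternative of (6) we have $\operatorname{hi}_t(j)+2\le\operatorname{lo}_{t+1}(j)$, so (P2) is immediate. It is also immediate if $\gamma=2$. The remaining cases are two spin nodes, $\gamma=6$ in $E_6$, and $\gamma=10$ in $E_7$. These are read off from the lists in §5.1.

Finally, the table is symmetric in the two nodes, and the symmetry $(j,l)\mapsto(j^*,h-l)$ turns (P2) into (P3).

Let $\mathcal P$ be the disjoint union of the posets $H_t$, with the additional relations that $(j,l+2)\in H_{t+1}$ lies below $(j,l)\in H_t$. Every covering relation of $\mathcal P$ is an arrow of $X$. For an order ideal $J=\bigsqcup J_t$ put
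$$m_J=m\prod_{x\in J}A_x^{-1}.$$
We prove that $L(m)$ is thin and that $\chi_q(L(m))=\sum_Jm_J$.

**Step 1: corners.** A *corner* of $J_t$ is an element that is addable to or removable from $J_t$, as an ideal of $H_t$. We claim that
$$Y_{i_t,k_t}\prod_{x\in J_t}A_x^{-1}=\prod_{(j,l)\text{ addable}}Y_{j,l-1}\prod_{(j,l)\text{ removable}}Y_{j,l+1}^{-1}.$$

For $k_t<l<k_t+h$, the exponent of $Y_{j,l}$ on the left is the number of $(j',l)\in J_t$ with $j'\sim j$, minus the number of $(j,l\pm1)\in J_t$. By (5), the elements of $H_t$ among these sites form the empty set, a two-element chain or a diamond. The formula is immediate in each case, and also at the two extreme levels.

So every corner $(j,l)$ contributes a pole at $(j,l)$. It contributes a zero at $(j,l-2)$ if it is addable, and at $(j,l+2)$ if it is removable. Each $J_t$ has at most one corner of each colour.

**Step 2: the poles are simple.** By (P1), (P2) and induction on $\delta\ge1$,
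$$(j,l)\in J_t\ \text{ and }\ l+2\delta\ge\operatorname{lo}_{t+\delta}(j)\quad\Longrightarrow\quad(j,l+2\delta)\in J_{t+\delta}.\tag{7}$$

Let $(j,l)$ be a corner of $J_t$, and let $(j,l')$ be a corner of $J_{t+\delta}$. We claim that $l'\ge l+2\delta$. If $(j,l)$ is the least element of $H_t$, this follows from (P1).

Otherwise $J_t$ contains $(j,l)$ or some $(j',l-1)$ with $j'\sim j$. If $l'\le l+2\delta-2$, then (7) applies to that element. It gives an element of $J_{t+\delta}$ strictly above $(j,l')$. This is impossible for a corner, and the claim follows. In particular, all corners lie at distinct sites, so $m_J$ has only simple poles.

**Step 3: the poles are the addable and removable elements of $J$ in $\mathcal P$.** Let $(j,l)$ be an addable corner of $J_t$. By Step 2, its pole can be cancelled only by an addable corner $(j,l+2)$ of $J_{t+1}$, or by a removable corner $(j,l-2)$ of $J_{t-1}$. The second is impossible because $J$ is an ideal.

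On the other hand, $(j,l)$ fails to be addable in $\mathcal P$ exactly when $(j,l+2)\in H_{t+1}\setminus J_{t+1}$. In that case, let $(j',l+1)$ be a lower cover of $(j,l+2)$ in $H_{t+1}$. By (P3), we have $(j',l-1)\in H_t$. This element lies in $J_t$, so $(j',l+1)\in J_{t+1}$. Hence $(j,l+2)$ is an addable corner of $J_{t+1}$.

So the pole survives exactly when the corner is addable in $\mathcal P$. Removable corners are symmetric, using (P2).

**Step 4: signs.** Give addable elements the sign $+$ and removable elements the sign $-$. Add an element at a site $x$. It becomes removable, and the status of elements at non-adjacent sites is unchanged.

A pole adjacent to $x$ in the resulting ℓ-weight is new. Its element cannot be removable, since it would then have been removable before. So its sign is $+$.

Thus adding an element is an F-move. Symmetrically, removing one is an E-move. The states $m_J$ therefore form an admissible class, which contains $m_\varnothing=m$ with all signs $+$. Theorem A and its Corollary complete the proof. ∎
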